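\documentclass{amsart}
\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\newcommand{\R}{\mathbb R}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\jp}[1]{\langle #1\rangle}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\let\om=\omega
\let\Om=\Omega
\let\lam=\lambda
\let\e=\varepsilon
\let\pa=\partial
\let\les=\lesssim
\let\f=\frac
\let\G=\Gamma

\title[Blowup of the HL model with every exponent]{Asymptotically self-similar blowup of the Hou-Luo model with every exponent $\lam>2$ and arbitrarily high regularity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Chen, Hou and Huang proved that the Hou-Luo (HL) model blows up in an asymptotically self-similar way with scaling exponent $\lam\approx2.9987$. We show that for every $\lam>2$ and every finite $N$, such a blowup with exponent $\lam$ occurs from compactly supported $C^N$ data of finite energy. The density $\theta$ stays bounded in $C^\gamma$ with $\gamma=1-2/\lam$, and in no better H\"older space, so every $\gamma\in(0,1)$ is a critical exponent. The profiles have positive vorticity and strictly increasing density. They are obtained by a degree argument from a pointwise bound of the strain by the square root of the vorticity. Their regularity comes from a strong instability at the stagnation point. The proof uses no computer assistance.
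\end{abstract}

\maketitle

\section{Introduction}

Luo and Hou \cite{LH} found numerical evidence for a singularity of the 3D axisymmetric Euler equations on a solid wall. To describe the flow along the wall they introduced the system
\begin{equation}\label{eq:HL}
\om_t+u\om_x=\theta_x,\qquad \theta_t+u\theta_x=0,\qquad u_x=H\om,
\end{equation}
where $H\om(x)=\f1\pi\,\mathrm{p.v.}\int_\R\f{\om(y)}{x-y}\,dy$. For compactly supported $\om$ we take $u=\f1\pi\int\om(y)\log|x-y|\,dy$.

Finite time blowup for \eqref{eq:HL} was proved in \cite{CHKLSY}. Chen, Hou and Huang \cite{CHH} then showed, with computer assistance, that a family of smooth data with odd $\om,\theta_x$ leads to a stable, asymptotically self-similar blowup on the spatial scale $(T-t)^\lam$, where $|\lam-2.99870|\le6\cdot10^{-5}$. They also identified $\gamma=1-2/\lam\approx\f13$ as the critical H\"older exponent of $\theta$. Chen and Hou \cite{CH} carried the method over to the Boussinesq and Euler equations with boundary.

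Huang, Qin, Wang and Wei \cite{HQWW} constructed a smooth odd profile analytically, for some $\lam\in(2,4.53)$. Huang and Li \cite{HuLi} proved that it is stable up to finitely many directions and is reached from $C_c^\infty$ data. This profile is expected to be the one in \cite{CHH}. Each of these theorems provides one exponent, which cannot be prescribed. We prove that all exponents $\lam>2$ occur, in every class of finite regularity.

\begin{thm}\label{thm1}
Let $\lam>2$ and let $N\ge1$ be an integer. There are data $\om_0\in C_c^N(\R)$, $\theta_0\in C_c^{N+1}(\R)$ with $u_0\in L^2$ for which the solution of \eqref{eq:HL} blows up at $T=1$ in the following way. For a particle trajectory $x_*(t)$, a self-similar profile $(\Om,\Theta)$ with positive $\Om,\Theta'\in C^N(\R)$, and some $\delta>0$,
\[
\big\|(1-t)\,\om\big(x_*(t)+(1-t)^\lam\,\cdot\,,t\big)-\Om\big\|_{C^N}
+\big\|(1-t)^2\,\theta_x\big(x_*(t)+(1-t)^\lam\,\cdot\,,t\big)-\Theta'\big\|_{C^N}\les(1-t)^\delta .
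\]
Moreover, with $\gamma=1-2/\lam$, we have $\|\theta(t)\|_{C^\beta}\asymp(1-t)^{-\lam(\beta-\gamma)}$ for all $\beta\in[\gamma,1]$.
\end{thm}

The range $\lam>2$ is the largest possible for outgoing profiles with nonconstant $\Theta\in C^1$; see Section \ref{sec:ss}. In two respects Theorem \ref{thm1} gives less than \cite{CHH} does for its exponent. The integer $N$ is arbitrary but finite, and we do not obtain an open set of data.

Our profiles have no symmetry. A profile with positive vorticity was observed numerically by Chen, Huang and Li \cite{CHL}, who also found unbounded profiles. We do not know how their positive profile is related to ours. The idea that an instability can raise the regularity of a blowup solution is due to Elgindi and Pasqualotto \cite{EP}, who used it in the angular variable for $C^{1,\alpha}$ Boussinesq flows. A continuum of finitely smooth profiles, among which the $C^\infty$ ones are exceptional, is familiar from compressible implosion \cite{MRRS}. For the Boussinesq equations, the computations in \cite{Wang} point to a discrete set of exponents with $C^\infty$ profiles.

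The paper is organized as follows. Section \ref{sec:outline} states a more precise result and describes the proof. Section \ref{sec:apriori} contains the main a priori estimate, and Section \ref{sec:profile} constructs the profiles. In Section \ref{sec:dyn} we obtain compactly supported solutions that converge to them, and in Section \ref{sec:hol} we estimate their H\"older norms. Open problems are listed in Section \ref{sec:end}. The Appendix collects facts about the Hilbert transform.

\section{Outline of the main ingredients in the construction}\label{sec:outline}

We fix $\lam>2$ and write
\[
\e=\lam-2,\qquad a=\f1{2\lam},\qquad \jp x=(1+x^2)^{1/2},\qquad D=x\pa_x,\qquad\Lambda=H\pa_x .
\]
All constants may depend on $\lam$. We denote by $f_I$ the mean of $f$ on an interval $I$. We denote by $\hat f(r)$ the mean of its harmonic extension on the upper semicircle of radius $r$, centered at $0$ unless stated otherwise.

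\subsection{Self-similar formulation}\label{sec:ss}
Let $x_*(t)$ be a particle trajectory and put
\begin{equation}\label{eq:rescale}
\om=\f{\tilde\om(z,s)}{1-t},\qquad\theta_x=\f{\tilde v(z,s)}{(1-t)^2},\qquad z=\f{x-x_*(t)}{(1-t)^\lam},\qquad s=-\log(1-t).
\end{equation}
Writing $x$ again for $z$, we obtain
\begin{equation}\label{eq:dyn}
\tilde\om_s+\tilde V\tilde\om_x+\tilde\om=\tilde v,\qquad
\tilde v_s+\tilde V\tilde v_x+(2+H\tilde\om)\tilde v=0,\qquad\tilde V=\lam x+\int_0^xH\tilde\om .
\end{equation}
A \emph{profile} is a solution of
\begin{equation}\label{eq:profile}
V\Om'+\Om=\Theta',\qquad V\Theta'=\e\Theta,\qquad V=\lam x+\int_0^xH\Om .
\end{equation}
Then $(\Om,\bar v)$, with $\bar v=\Theta'$, is a steady state of \eqref{eq:dyn}. The profile is \emph{outgoing} if $V/x\asymp1$. For an outgoing profile with $\Theta\in C^1$, the second equation forces $\Theta'=0$ when $\e=0$. When $\e<0$ it forces $\Theta=0$, since any other solution is unbounded at the origin.

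\subsection{Main result}
Let $\mathcal X^j$ be the space with norm
\[
\|f\|_j=\sum_{i\le j}\big\|\jp x^{\,i+a-1/2}\,\pa_x^if\big\|_{L^2(\R)} .
\]

\begin{thm}\label{thm2}
For every sufficiently large $M$ there is an outgoing profile, smooth on $\R\setminus\{0\}$, with the following properties.

(a) We have $\Om\asymp\jp x^{-1/\lam}$ and $\bar v\asymp\jp x^{-2/\lam}$. For all $j\ge0$ we have $|D^j\Om|+|D^jH\Om|\les\jp x^{-1/\lam}$ and $|D^j\bar v|\les\jp x^{-2/\lam}$. These constants depend on $M$ and $j$.

(b) We have $V'(0)=\e$ and $w_0:=\Om(0)=\bar v(0)=M+O(\sqrt M\log M)$. The functions $\Om,H\Om,\bar v$ belong to $C^n(\R)$ for every integer $n<\nu/\e$, where
\[
\nu=\tfrac12\big(\Re\sqrt{1+4iw_0}-1\big)\ge\sqrt{w_0/2}-\tfrac12 .
\]

(c) Let $k\ge3$ and $\nu\ge\e(k+5)+3$. There are $\delta,\eta_0,R>0$ such that, for every pair $g\in\mathcal X^k$ vanishing on $[-R,R]$ with $\|g\|_k\le\eta_0$, the system \eqref{eq:dyn} has a solution $(\Om,\bar v)+f(s)$, $s\ge0$, with
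\[
f(0)=g\ \text{ outside }[-2R,2R],\qquad\|f(s)\|_k\les e^{-\delta s}\|g\|_k .
\]
The map $g\mapsto f(0)$ is continuous from $\mathcal X^k$ to $\mathcal X^{k-1}$.
\end{thm}

\subsection{Main ingredients}
The following discussion is only motivation.

\smallskip\noindent
\textbf{(1) Large vorticity gives regularity.}
Put $X=V'-\e$. Linearizing \eqref{eq:profile} at the local state $\Om=\bar v=w_0$, $V=\e x$ gives
\[
(\e^2D^2+\e D-iw_0)(\Om-w_0+iX)=0 .
\]
The roots of $\mu^2+\mu=iw_0$ have real parts $\nu$ and $-1-\nu$. The first is a growth rate of \eqref{eq:dyn} at the origin. The corresponding singular term $x^{\mu/\e}$ is very flat when $w_0$ is large. So we need profiles with large $\Om(0)$.

\smallskip\noindent
\textbf{(2) A pointwise bound on the strain.}
We have $\Lambda V'=-\Om'\le\Om/V$ for $x>0$. At a maximum of $V'$ where $V'\ge2V/x$, positivity of $V$ gives $\Lambda V'\gtrsim(V')^2/V$, as in the nonlinear maximum principle of Constantin and Vicol \cite{CV}. This suggests $|V'|\les\sqrt{1+\Om}$. The hard case is a long range of scales on which $V$ is almost linear. We exclude it by showing that $\Om(x)/\Om(-x)$ is almost increasing there.

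\smallskip\noindent
\textbf{(3) A forced loss of compactness.}
We remove the stagnation point by letting $V$ jump at $0$, and we prescribe the vorticity $M$ and an inflow parameter $\kappa$ there. The degree is one for $\kappa=0$, while (2) leaves no solution for large $\kappa$. Hence compactness fails. Within a suitable class, it can only fail through the growth of an interval $[-b,b]$ on which the vorticity is close to $M$. Rescaling by $b$ removes the jump and produces the profile.

\smallskip\noindent
\textbf{(4) Localization.}
In the spaces that contain the profile, the instability at the origin is not confined to finitely many directions. We therefore integrate one component backward in time near the origin. Elsewhere we use weights adapted to the outgoing flow and treat the remaining terms as compact, as in \cite{HuLi}.

\section{A priori estimates for a truncated problem}\label{sec:apriori}

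\subsection{The truncated problem}
Let $\mathcal B$ be the Banach space with norm
\[
\sup_x\jp x^a|\om(x)|+\sup_{|x-y|\le\jp x/2}\jp x^{a+1/2}\f{|\om(x)-\om(y)|}{|x-y|^{1/2}} .
\]
For $\om\in\mathcal B$, the function $H\om$ is continuous and $|H\om|\les\|\om\|_{\mathcal B}\jp x^{-a}$. Define
\begin{equation}\label{eq:UVW}
U=\lam+H\om,\qquad V=\sgn x+\int_0^xU,\qquad W=V\sgn x,\qquad\tau=\Big|\int_0^x\f{dy}{W}\Big| ,
\end{equation}
with $W(0)=1$. The set $\mathcal O=\{\om\in\mathcal B:\inf W/\jp x>0\}$ is open. Let $c_0\in(0,\f14]$ be a constant to be fixed in Proposition \ref{prop:main}. Given $w,\kappa\ge0$, we seek $\om\in\mathcal O$ such that
\begin{equation}\label{eq:trunc}
V\om'=v-\om,\qquad\om(0)=w,\qquad v=\f AW,\qquad
A=\begin{cases}\kappa w\,e^{\e\tau},&x>0,\\ c_0w\,e^{\e\tau},&x<0.\end{cases}
\end{equation}
Solutions are Lipschitz, smooth away from $0$, and positive if $w>0$. On each half-line,
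\begin{equation}\label{eq:tau}
\f{d\om}{d\tau}=v-\om,\qquad\f{d\log W}{d\tau}=U,\qquad(Vv)'=\e v .
\end{equation}

\begin{lem}\label{lem:left}
For $x<0$ we have $A\le e^{1+\e}(1+|x|)\,\om$.
\end{lem}

\begin{proof}
If $\tau\le1$, use $\om\ge we^{-\tau}$. If $\tau\ge1$, then \eqref{eq:tau} and the Cauchy-Schwarz inequality give
\[
e^{1+\e}\om\ge A\int_{\tau-1}^\tau\f{d\tau'}W\ge A\Big(\int_{\tau-1}^\tau W\,d\tau'\Big)^{-1}\ge\f A{|x|}.\qedhere
\]
\end{proof}

\subsection{The pointwise estimate}

\begin{prop}\label{prop:main}
There are $c_0$ and $C_0$, depending only on $\lam$, such that every solution of \eqref{eq:trunc} with $\kappa=0$ or $w\ge C_0$ satisfies
\[
|U|\le C_0\sqrt{1+\om},\qquad v\le C_0(1+\om),\qquad\|\sqrt{1+\om}\|_{BMO}\le C_0 .
\]
\end{prop}

The proof takes the rest of this section. We may assume $w>0$. For $m\ge1$ set
\[
p+iq=(m^4+\om+iU)^{1/2},\qquad P=(m^4+\om)^{1/2},\qquad\G=mP,\qquad h=W/\G .
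\]
The function $p+iq$ extends to a bounded holomorphic function in the upper half-plane. Let $m$ be the least number $\ge1$ for which
\begin{equation}\label{eq:m}
|q|\le m\quad\text{and}\quad v\le\G^2\qquad\text{on }\R .
\end{equation}
The first condition is equivalent to $U^2\le4m^2(m^4+m^2+\om)$, so both are monotone in $m$. Since $p=-Hq+\mathrm{const}$ and $p^2=P^2+q^2$, we have
\[
0\le p-P\le\tfrac12,\qquad\|P\|_{BMO}\les m,\qquad|U|\le3\G,\qquad\om\le\G^2/m^2,\qquad P\ge m^2 .
\]
It therefore suffices to bound $m$. Suppose that $m\to\infty$ along a sequence of solutions for which $\kappa=0$ or $w\to\infty$. We pass to subsequences freely, and $o(1)$ refers to this limit. The implied constants below do not depend on $c_0$.

\subsubsection{Rescaled limits}
We have $|W'|\le3\G$ and $|P'|\le m/(2h)$. Hence
\begin{equation}\label{eq:local}
W(y)\asymp W(x)\quad\text{and}\quad|P(y)-P(x)|\le m\qquad\text{for }|y-x|\le h(x)/20 .
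\end{equation}
With the $BMO$ bound, this gives $|P(x)-P_I|\les m\big(1+\big|\log(|I|/h(x))\big|\big)$ for $x\in I$. As $|\log(P(x)/P_I)|\le|P(x)-P_I|/m^2$, we deduce that
\begin{equation}\label{eq:PI}
P(x)=P_I+O(m)\qquad\text{if }x\in I\text{ and }W(x)\asymp mP_I|I| .
\end{equation}

Given points $x_0$, write $h_0=h(x_0)$, $\G_0=\G(x_0)$ and $\xi=(x-x_0)/h_0$. Let $\xi_*\in[-\infty,\infty]$ be the limit of $-x_0/h_0$. By the John-Nirenberg inequality, $2(p+iq-P(x_0))/m$ converges weakly in $L^2(\jp\xi^{-2}d\xi)$, and locally uniformly in the upper half-plane. The limit $F+iB$ is holomorphic and $|B|\le2$. By the same inequality, $(\om-\om(x_0))/\G_0\rightharpoonup F$ and $U/\G_0\rightharpoonup B$ in $L^2_{loc}$. Thus $W/W(x_0)$ converges locally uniformly to a Lipschitz function $W_\infty\ge0$ with
\[
W_\infty(0)=1,\qquad W_\infty'=B\sgn(\xi-\xi_*).
\]
On compact subsets of $\{W_\infty>0\}$ we have $d\tau/d\xi\to0$. Also $\om/\G_0^2\to0$ in $L^2_{loc}$. So on each component of $\{W_\infty>0\}\setminus\{\xi_*\}$, equation \eqref{eq:trunc} gives
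\begin{equation}\label{eq:limit}
F'=\sgn(\xi-\xi_*)\f{A_\infty}{W_\infty^2},\qquad A_\infty=\lim\f A{\G_0^2W(x_0)}=\mathrm{const}\ge0 .
\end{equation}
If $W_\infty(\xi_*)>0$, then $F$ is continuous at $\xi_*$.

\subsubsection{The second constraint in \eqref{eq:m} is inactive}
We claim that
\begin{equation}\label{eq:vsmall}
\sup v/\G^2\to0 .
\end{equation}
Otherwise, rescale at points $x_0\ne0$ where $v\ge c\G^2$. Then $A_\infty>0$ next to $\xi=0$, on the side of $\xi_*$ that corresponds to $x_0$. Since $W_\infty$ is Lipschitz and $F\in L^2_{loc}$, \eqref{eq:limit} prevents $W_\infty$ from vanishing on this side, the point $\xi_*$ included. If $\xi_*$ were infinite, $F$ would be strictly monotone and $\hat B$ would be unbounded by \eqref{eq:CR}. So $\xi_*$ is finite and $W(x_0)\asymp W(0)=1$.

By Lemma \ref{lem:left}, $A_\infty=0$ on every component to the left of $\xi_*$. Hence $x_0>0$ and $\kappa>0$, and so $w\to\infty$. For $x<0$,
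\[
\om'=\f\om W-\f A{W^2}\le\f{\om^2}{4c_0w}.
\]
By \eqref{eq:PI} at $x=0$, we have $w=o(\G_0^2)$, and $(\om-w)/\G_0$ is bounded in $L^2_{loc}(d\xi)$. Thus $\om^2/(w\G_0^2)\to0$ in $L^1_{loc}$. It follows that on $(-\infty,\xi_*)$ the distribution $F'$ is a nonpositive measure carried by $Z=\{W_\infty=0\}$.

Extend $B$ to $\mathbb C$ by even reflection. Then $\Delta B$ is the measure $2F'$ on $\R$. So $B$ is subharmonic off $Z$ and superharmonic near $Z$, where we take its lower semicontinuous version. For $\xi\in Z$ and small $r>0$ we have $\int_\xi^{\xi+r}B=-W_\infty(\xi+r)\le0$, whence $B(\xi)\le0$.

We now use the continuity principle \cite[Theorem 3.1.3]{Ra}. It says that the lower limit of a logarithmic potential at a point of the support of its measure equals its lower limit along the support. Applied locally to $-B$, it gives $\limsup_{z\to\xi}B(z)\le0$ for $\xi\in Z$.

If $Z\neq\emptyset$, then $\max(B,0)$ is bounded and subharmonic on $\mathbb C$ and vanishes on $Z$, so $B\le0$. Then $W_\infty$ is nonincreasing on $(\xi_*,\infty)$, and $F$ grows at least linearly by \eqref{eq:limit}. This contradicts $F\in L^2(\jp\xi^{-2}d\xi)$. If $Z=\emptyset$, then $B$ itself is bounded and subharmonic, hence constant, which contradicts $A_\infty>0$. This proves \eqref{eq:vsmall}.

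\subsubsection{The velocity is almost linear at an extremal point}
By \eqref{eq:vsmall} and the minimality of $m$, there is $x_0$ with $|q(x_0)|=m$. Rescale there. By \eqref{eq:local}, $(\om-\om(x_0))/\G_0$ is uniformly Lipschitz near $\xi=0$. It is also bounded in $L^1(\jp\xi^{-2}d\xi)$. So $U/\G_0$ is equicontinuous near $0$, and $|B(0)|=2$.

By \eqref{eq:vsmall}, $F'=0$ near $0$, so the reflected $B$ is harmonic there. The maximum principle makes $B$ constant. Since $W_\infty\ge0$, we must have $B\equiv2$ and $\xi_*$ finite. In particular $|x_0|\les h_0$, and then \eqref{eq:local} at $x=0$ rules out $h(0)/h_0\to\infty$. We obtain $r_0\asymp h_0$ such that
\begin{equation}\label{eq:r0}
r_0\ge h(0),\qquad\hat q(Kr_0)/m\to1\quad\text{locally uniformly in }K\in(0,\infty).
\end{equation}

Fix a small absolute constant $\eta>0$. Let $[r_1,r_2]\ni r_0$ be the maximal interval in $[h(0),\infty)$ on which $\hat q\ge(1-\eta)m$. Then $r_2<\infty$ and $r_2/r_1\to\infty$. We speak of the \emph{interior case} if $r_1>h(0)$, and of the \emph{boundary case} if $r_1=h(0)$. Write $f_\pm(r)=f(\pm r)$ and
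\[
\begin{gathered}
y=\log r,\qquad y_i=\log r_i,\qquad d=\min(y-y_1,y_2-y),\\
G=mP_{[-r,r]},\qquad\Sigma=\om_++\om_-,\qquad\rho=\log(\om_+/\om_-).
\end{gathered}
\]
The $BMO$ bound gives $G(y')/G(y)\le1+C(1+|y-y'|)/m$. We use this slow variation without further comment. It implies $Gr\gtrsim1$ for $r\ge h(0)$.

Since $m-q\ge0$, Lemma \ref{lem:mean} shows that $(m-q)_{[-r,r]}\les\eta m$ for $r\in[r_1,r_2]$. As $U=2pq$, we get $W_\pm=1+2Gr(1+O(\eta)+o(1))$. Together with \eqref{eq:PI}, this gives
\begin{equation}\label{eq:stage}
W_\pm\asymp Gr,\qquad P_\pm=\f Gm+O(m),\qquad\hat U=\f{2G}m\,\hat q+O(m^2)\asymp G\qquad\text{on }[r_1,r_2].
\end{equation}
In particular $d\tau/dy=o(1)$ on both sides, and \eqref{eq:vsmall} at $\pm r_1$ yields
\begin{equation}\label{eq:source}
rv_\pm/W_\pm=o(1)\,G\,e^{-0.9(y-y_1)} .
\end{equation}
In the boundary case we also have $G(y_1)r_1=1+o(1)$. The same computation then gives $W_\pm\asymp1$, $\tau=o(1)$ and $v_\pm=o(r_1^{-2})$ on $[0,r_1]$.

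\subsubsection{Almost monotonicity of $\rho$}
By \eqref{eq:UVW} and an integration by parts,
\[
W_+(r)-W_-(r)=\int_0^\infty\big(-\Sigma'(s)\big)K(r,s)\,ds,\qquad K(r,s)=\f1\pi\int_0^s\log\Big|1-\f{r^2}{\sigma^2}\Big|\,d\sigma .
\]
The kernel increases for $s<r/\sqrt2$ and then decreases to $0$. It satisfies $0<K\les r\min((s/r)^{3/4},r/s)$, and $K\asymp r$ for $r\le s\le2r$. Moreover $-\Sigma'=\sum_\pm(\om_\pm-v_\pm)/W_\pm$. For $r\in[r_1,r_2]$ we split the integral into three parts.

On $[r_1,r_2]$, the terms $\om_\pm/W_\pm$ are positive. They contribute at least $cr\Sigma/G$ if $2r\le r_2$, because $\Sigma(s)\ge\Sigma(r)/2$ on $[r,2r]$. The terms $v_\pm/W_\pm$ contribute $o(1)Gre^{-(y-y_1)/2}$ by \eqref{eq:source}.

On $(r_2,\infty)$, the integral equals $\int(\Sigma-\Sigma(r_2))\pa_sK\,ds$. By \eqref{eq:stage} and the John-Nirenberg inequality, it is $O(Gre^{-(y_2-y)/2})$. This error also dominates $r\Sigma/G$ when $2r>r_2$.

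On $(0,r_1)$, the same argument gives $O(Gre^{-(y-y_1)/2})$. In the boundary case we use instead $-\Sigma'\ge-o(r_1^{-2})$, which gives the lower bound $-o(1)Gre^{-(y-y_1)/2}$.

Put $\alpha=1$ in the interior case and $\alpha=c_0+o(1)$ in the boundary case. We have
\[
\f{d\rho}{dr}\ge\f{W_+-W_-}{W_+W_-}-\f{A_-}{\om_-W_-^2}.
\]
The quotient $A_-/\om_-$ grows at most like $e^{(1+\e)\tau}$. At $r_1$ it is $O(\alpha Gr_1)$, by Lemma \ref{lem:left} in the interior case and by \eqref{eq:trunc} in the boundary case. Altogether,
\begin{equation}\label{eq:rho}
\f{d\rho}{dy}\ge\f{c\,\Sigma}{G^3}-\mathrm{Err},\qquad\mathrm{Err}=\f CG\Big(\alpha e^{-(y-y_1)/2}+e^{-(y_2-y)/2}\Big).
\end{equation}
Let $\tilde\rho=\rho+\int_{(y_1+y_2)/2}^y\mathrm{Err}$. Then $\tilde\rho$ is increasing, and
\begin{equation}\label{eq:rhot}
\f\Sigma G\,dy\les G^2\,d\tilde\rho,\qquad|\tilde\rho-\rho|\les\f{e^{-d/2}}G .
\end{equation}
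In the boundary case, the same splitting gives $W_+-W_-\ge-o(1)$ on $[0,r_1]$. Since $\rho=0$ at $r=0$, we get $\rho(y_1)\ge-C\alpha r_1$. As $y_2-y_1\to\infty$, it follows that
\begin{equation}\label{eq:start}
G(y_1)\,\tilde\rho(y_1)\ge-Cc_0-o(1)\qquad\text{in the boundary case.}
\end{equation}

\subsubsection{End of the proof of Proposition \ref{prop:main}}
Let
\[
\varphi=\log\hat U-\tfrac12\log(m^4+\Sigma/2).
\]
By \eqref{eq:stage}, $\varphi=\log(2\hat q)+o(1)$. Hence
\begin{equation}\label{eq:drop}
\varphi(y_0)\ge\varphi(y_i)+\eta/2\qquad\text{for }i=2,\text{ and also for }i=1\text{ in the interior case.}
\end{equation}
By \eqref{eq:source}, the total increase of $\log(m^4+\Sigma/2)$ on $[y_1,y_2]$ is $o(1)$. So $G(y')\le2G(y)$ for $y\le y'$ in this interval. By \eqref{eq:CR}, $\pi\,d\hat U/dy=\Sigma\tanh(\rho/2)$. Using \eqref{eq:source}, \eqref{eq:rhot} and $\Sigma\les G^2/m^2$, we find
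\[
\f{d\varphi}{dy}=\f\Sigma G\Big(\f G{\pi\hat U}\tanh\f{\tilde\rho}2+O\Big(\f{m^2}{G^2}\Big)\Big)+o(1)\,e^{-d/2}.
\]
The last term has integral $o(1)$. Since $G\ge m^3$, the first term has the sign of $\tilde\rho$ unless $|\tilde\rho|\les m^2/G^2\le m^{-4}$. By \eqref{eq:rhot}, its absolute integral over this exceptional set is $O(m^2\cdot m^{-4})=o(1)$.

In the interior case, $\tilde\rho(y_0)\ge0$ therefore implies $\varphi(y_2)\ge\varphi(y_0)-o(1)$. Likewise, $\tilde\rho(y_0)\le0$ implies $\varphi(y_1)\ge\varphi(y_0)-o(1)$. Both contradict \eqref{eq:drop}. In the boundary case, \eqref{eq:rhot} and \eqref{eq:start} give
\[
\varphi(y_0)-\varphi(y_2)\le CG(y_1)^2\int_{\{\tilde\rho<0\}}|\tilde\rho|\,d\tilde\rho+o(1)\le C'c_0^2+o(1).
\]
We fix $c_0$ with $C'c_0^2\le\eta/4$. This again contradicts \eqref{eq:drop}, and the proof is complete.\qed

\section{Construction of the self-similar profile}\label{sec:profile}

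Let $M$ be large. We consider \eqref{eq:trunc} along the path
\begin{equation}\label{eq:path}
w=\min(\sigma,M),\qquad\kappa=\max(\sigma-M,0),\qquad\sigma\ge0,
\end{equation}
on which Proposition \ref{prop:main} applies. From now on,
\[
P=\sqrt{1+\om},\qquad h=W/P,\qquad X=U-\e .
\]
As in \eqref{eq:local}, $W$ is comparable to $W(x)$ within distance $ch(x)$ of $x$, and
\begin{equation}\label{eq:log}
|P(x)-P_I|\les1+\big|\log(|I|/h(x))\big|\qquad\text{for }x\in I .
\end{equation}
Constants are independent of $M$ until Lemma \ref{lem:decay}.

\subsection{Intervals on which the source is weak}

\begin{lem}\label{lem:gap}
For each $C_1\ge1$ there are $L$ and $M_0$ with the following property. Suppose that $\om(x_0)\ge M_0$, and that $v\le\om/2$ on an interval $(x_0-\ell,x_0)$ not containing $0$. If $x_0\le0$, suppose also that $V\le C_1W(x_0)$ on $(x_0,x_0+Lh(x_0))$. Then $\ell\le2Lh(x_0)$.
\end{lem}

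\begin{proof}
Write $h_0=h(x_0)$ and $P_0=P(x_0)$. Let $\iota$ be the sign of $V$ on the interval, and center all semicircles at $x_0$. Assume $\ell>2Lh_0$, and take $M_0\gg(\log L)^2$.

For $h_0\le s\le Lh_0$, the mean of $P$ on $(x_0-2s,x_0+2s)$ is comparable to $P_0$ by \eqref{eq:log}. Thus $W(x_0-s)\les P_0s$. The function $\iota\om$ decreases on the interval, so $\om(x_0-s)$ lies between the means of $\om$ on $(x_0-2s,x_0-s)$ and $(x_0-s,x_0)$. The $BMO$ bound then gives
\[
\om(x_0-s)=\hat\om(s)+O(P_0)\asymp P_0^2 .
\]
Since $|\om'(x_0-s)|\ge\om/(2W)\gtrsim P_0/s$, we obtain
\[
\iota\big(\hat\om(Lh_0)-\hat\om(h_0)\big)\ge cP_0\log L-CP_0 .
\]

On the other hand, let $S(s)=\int_{x_0}^{x_0+s}U-\int_{x_0-s}^{x_0}U$. The sign of $V$ and the extra hypothesis give $\iota S\ge-(C_1+2)P_0h_0$ for $s\le Lh_0$. Also $|S(h_0)|\les P_0h_0$. By \eqref{eq:CR},
\[
\pi\iota\big(\hat\om(Lh_0)-\hat\om(h_0)\big)=-\Big[\f{\iota S}s\Big]_{h_0}^{Lh_0}-\int_{h_0}^{Lh_0}\f{\iota S}{s^2}\,ds\le CC_1P_0 .
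\]
These two bounds are incompatible for large $L$.
\end{proof}

\subsection{The core}

\begin{lem}\label{lem:core}
Let $w=M$ and $b>0$. Suppose that $\om\ge M/2$ on $[0,b]$ and $v(b)\ge\om(b)/2$. Then
\begin{equation}\label{eq:core}
v\asymp M,\qquad W\asymp1+|x|,\qquad\om=M+O(\sqrt M\log M)
\end{equation}
on $(0,b]$. If $b\ge1$, then \eqref{eq:core} also holds on $[-b,0)$, and
\begin{equation}\label{eq:E}
E(r):=\Big(\f1r\int_{r\le|x|\le2r}X^2\Big)^{1/2}\les\sqrt M\big(r^{-1/2}+(r/b)^{1/2}\big)\qquad\text{for }1\le r\le b .
\end{equation}
\end{lem}

\begin{proof}
\emph{Step 1: bounds on $v$ and $W$.}
Suppose $\om\le2M$ on $[0,r_*]$, where $r_*\le b$. Let $x\in(0,r_*]$ satisfy $v(x)<\om(x)/2$, and let $x_0\in(x,b]$ be the next point where $v=\om/2$. Lemma \ref{lem:gap} gives $x_0-x\les h(x_0)$, so $W(x)\les W(x_0)$. Also $\tau(x_0)-\tau(x)\le2\log4$ by \eqref{eq:tau}. Hence $v(x)\gtrsim v(x_0)\gtrsim M$.

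With Proposition \ref{prop:main} we get $v\asymp M$ on $(0,r_*]$. Then $A=v(0+)+\e\int_0^xv\asymp M(1+x)$, and $W=A/v\asymp1+x$. Now \eqref{eq:log} gives
\begin{equation}\label{eq:avg}
\om(x)=\hat\om(1+|x|)+O(\sqrt M\log M).
\end{equation}
At $x=0$ this shows that $\hat\om=M+O(\sqrt M\log M)$ on $[1,2]$. By continuity, \eqref{eq:core} holds on $(0,\min(1,b)]$.

Let now $b\ge1$, and let $r_*\le b$ be maximal with $M/2\le\om\le2M$ on $[-r_*,r_*]$. Take $x\in[-r_*,0)$ with $v(x)<\om(x)/2$. Let $x_0\in(x,0)$ be the next point where $v=\om/2$, or $x_0=0$ if there is none. In both cases $v(x_0-)\asymp M$. So $1\les W(x_0)\les1+|x_0|$, by $A\ge c_0M$ and Lemma \ref{lem:left}.

For large $M$ we thus have $x_0+Lh(x_0)\le1$. Since $V\les1$ on $(0,1]$, Lemma \ref{lem:gap} applies and gives $v(x)\gtrsim v(x_0-)$. As before, $v\asymp M$, $W\asymp1+|x|$ and \eqref{eq:avg} hold on $[-r_*,r_*]$. In particular $r_*\ge1$.

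\emph{Step 2: a contraction estimate.}
Let $2^J\le r_*<2^{J+1}$ and $E_j=E(2^j)$. We claim that
\begin{equation}\label{eq:contract}
E_j\les M^{-1/4}E^*,\qquad E^*=\sum_{i\in\mathbb Z}2^{-|i-j|}E_i,\qquad\text{for }3\le j\le J-3 .
\end{equation}
Rescale $x$ and $V$ by $2^j$, and work on $I=\pm[\f14,8]$. There $|V|\asymp1$ and $v\asymp\om\asymp M$. Set $F=V(\om-v)/\om$. By \eqref{eq:tau},
\[
\Lambda X=-\om'=\f\om{V^2}F,\qquad F'=X+\Big(1-\f v\om\Big)\Big(\e-\f v\om\Big)=X+O(|F|).
\]
Write $\|\cdot\|$ for the $L^2$ norm. For a cutoff $\phi\in C_c^\infty(I)$ and a suitable constant $\om_*$, we have
\[
\|X\|_{L^2(I)}+\|\om-\om_*\|_{L^2(I)}+\|[\phi,\Lambda]X\|\les E^* .
\]
Multiplying the first equation by $\phi^2F$, we get
\[
M\|\phi F\|^2\les\int(\phi^2F)'(\om-\om_*)\les(\|\phi F\|+E^*)E^* .
\]
So $\|\phi F\|\les M^{-1/2}E^*$. For a smaller cutoff $\phi$, it follows that $\phi X=(\phi F)'+e$ with $\|e\|\les M^{-1/2}E^*$. Since $\Lambda\pa_x$ is skew-adjoint,
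\[
M\|\phi F\|^2\les\int\phi^2F\Lambda X=\int e\,\Lambda(\phi F)+\int\phi F\,[\phi,\Lambda]X\les M^{-1/2}(E^*)^2 .
\]
Thus $\|\phi F\|\les M^{-3/4}E^*$, and $\|(\phi X)'\|=\|\Lambda(\phi X)\|\les M^{1/4}E^*$. Finally,
\[
\|\phi X\|^2=-\int(\phi X)'\phi F+\int e\,\phi X\les M^{-1/2}(E^*)^2,
\]
which is \eqref{eq:contract}.

\emph{Step 3: conclusion.}
By Proposition \ref{prop:main}, $E_j\les\sqrt M+\max(j-J,0)$ for all $j$. Let $Q$ be the supremum of $E_j/\big(\sqrt M(2^{-j/2}+2^{(j-J)/2})\big)$. Then \eqref{eq:contract} gives $Q\le C+CM^{-1/4}Q$, so $Q\les1$. By \eqref{eq:CR}, $\hat\om(r)=\hat\om(1)+O(\sqrt M)$ for $1\le r\le2r_*$. Together with \eqref{eq:avg}, this proves \eqref{eq:core} on $[-r_*,r_*]$. Hence $r_*=b$, and \eqref{eq:E} follows from $Q\les1$.
\end{proof}

\subsection{The outer region}
We call a solution \emph{admissible} if $v\le\om/2$ at every $x>0$ where $\om<M/2$. All solutions with $\kappa=0$ are admissible, and for them we put $b=0$. For an admissible solution with $\kappa>0$, let $x_1$ be the first positive point where $\om=M/2$. Let $b$ be the last point of $(0,x_1]$ where $v\ge\om/2$, with $b=0$ if there is none.

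\begin{lem}\label{lem:exit}
An admissible solution with $\kappa>0$ satisfies $v\le\om/2$ on $(b,\infty)$ and $v\le\om/4$ on $[x_1,\infty)$.
\end{lem}

\begin{proof}
By Lemma \ref{lem:core}, $\om(b)=M+O(\sqrt M\log M)$, so $b<x_1$. Thus $\om$ crosses the level $M/2$ at $x_1$, and by admissibility it keeps decreasing. This proves the first claim.

Define $x_2>x_1$ by $\om(x_2)=M_0$, with $M_0$ from Lemma \ref{lem:gap} for $C_1=1$. That lemma gives $W(x)\gtrsim P(x)(x-b)$ on $(b,x_2]$. Since $d\om/d\tau\ge-\om$,
\[
\f12\le\tau(x_1)-\tau(b)\les M^{-1/2}\log\Big(2+\f{x_1-b}{h(b)}\Big).
\]
On $[x_1,x_2]$ we therefore have $W\gtrsim h(b)e^{c\sqrt M}$. There $\tau-\tau(b)\le2\log(2M/M_0)$, so
\begin{equation}\label{eq:tiny}
v=v(b+)\,e^{\e(\tau-\tau(b))}\,W(b)/W\les M^Ce^{-c\sqrt M}.
\end{equation}

On $[x_2,\infty)$, $\om$ is decreasing and $|U|\les1$. If $\tau(x)\ge\tau(x_2)+1$, then $s_0:=x-x_2\gtrsim W(x)$, and hence $W(x+s)\les s$ for $s\ge s_0$. Consequently,
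\begin{equation}\label{eq:Ulow}
U(x)-\lam=\f1\pi\int_0^\infty\f{\om(x-s)-\om(x+s)}s\,ds\ge-\f1\pi\int_{s_0}^\infty\f{\om(x+s)}s\,ds\ge-C\int_{\tau(x)}^\infty\om\,d\tau\ge-2C\om(x).
\end{equation}
Now $\f d{d\tau}\log(v/\om)\le\lam-1-U$, and $\int_{\tau(x_2)}^\infty\om\,d\tau\le2M_0$. So on $[x_2,\infty)$ the quotient $v/\om$ is at most a constant times its value at $x_2$. For large $M$, \eqref{eq:tiny} gives the second claim.
\end{proof}

We now fix $M$ and let constants depend on it.

\begin{lem}\label{lem:decay}
With $\ell=1+b$, every admissible solution satisfies
\[
W\asymp1+|x|,\qquad\om\les\jp{x/\ell}^{-1/\lam},\qquad v\les\jp{x/\ell}^{-2/\lam}.
\]
If $b\ge1$, the last two bounds are two-sided.
\end{lem}

\begin{proof}
We first obtain decay with some exponent $c\in(0,1)$. On $(b,\infty)$ we have $\om\le\om(b)e^{-(\tau-\tau(b))/2}$ and $|U|\les1$. Also $W(b)\asymp\ell$, and \eqref{eq:Ulow} holds with $b$ in place of $x_2$. Hence $W\asymp1+x$ and $\om+v\les w\jp{x/\ell}^{-c}$ for $x>0$.

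By \eqref{eq:log}, $P_{[-\ell,\ell]}\les1$, so $|\hat U(\ell)|\les1$. Since $\hat U(\infty)=\lam$, \eqref{eq:CR} and the bound for $x>0$ give $\int_\ell^\infty\om(-r)\,dr/r\les1$. Next, $\log|1+r/s|\le0$ for $s\le-r$, so
\begin{equation}\label{eq:volterra}
W(-r)\ge1+\lam r-rI(r),\qquad I(r)=\f1{\pi r}\int_{-r}^\infty\om(s)\log\Big(1+\f r{|s|}\Big)ds .
\end{equation}
By Fubini's theorem and the preceding bounds, $\int_\ell^\infty I(r)\,dr/r\les1$. Given a small $\eta>0$, we can thus find $r_0\in[\ell,C(\eta)\ell]$ with $\om(-r_0)+I(r_0)\le\eta$. By Lemma \ref{lem:left}, $A(-r_0)\le C_2\eta r_0$, where $C_2=2e^{1+\e}$.

The kernel $r^{-1}\log(1+r/|s|)$ decreases in $r$. As long as $\om\le2C_2\eta$ on $(-r,-r_0)$, \eqref{eq:volterra} therefore gives $W(-r)\ge(\lam-1)r$. Then
\[
v(-r)\le C_2\eta\,(r_0/r)^{1/(\lam-1)},
\]
and $\om(-r)\le C_2\eta$ by \eqref{eq:tau}. So these bounds hold for all $r\ge r_0$.

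It remains to treat $[-r_0,0)$. Suppose first that $w\ge w_1$, for a small constant $w_1>0$. Start from $x=-b$ if $b\ge1$, and from $x=0-$ otherwise. At the starting point, $A\asymp W\asymp\ell$ and $\om\les1$. Since $A(-r_0)\les\ell$, the variable $\tau$ increases by $O(1)$ up to $-r_0$. Proposition \ref{prop:main} and \eqref{eq:tau} then give $\om+v\les1$ and $W\asymp\ell$ on this interval.

If $w<w_1$, then $\kappa=0$ and we run the continuity argument from $r=0$. As long as $\om\le2w$ on $(-r,0)$, \eqref{eq:volterra} gives $W(-r)\ge\f12+(\lam-1)r$. Then $v(-r)\le2c_0w(1+r)^{-1/(\lam-1)}$ and $\om(-r)\le w$.

In all cases $W\asymp1+|x|$, and \eqref{eq:tau} yields $\om+v+(1+|x|)|\om'|\les\jp{x/\ell}^{-c}$ on $\R$. Hence $|H\om|\les|x/\ell|^{-c}$ for $|x|\ge\ell$, and
\[
\tau(x)-\tau(\ell\sgn x)=\lam^{-1}\log|x/\ell|+O(1).
\]
The stated rates now follow from \eqref{eq:trunc}. For the lower bounds, start from \eqref{eq:core} at $x=\pm b$.
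\end{proof}

\subsection{The degree argument}

\begin{prop}\label{prop:degree}
There is a sequence of admissible solutions with $b\to\infty$.
\end{prop}

\begin{proof}
For $(\sigma,\om)\in[0,\infty)\times\mathcal O$, compute $V$ and $v$ from \eqref{eq:UVW}, \eqref{eq:trunc} and \eqref{eq:path}. Let $\mathcal T(\sigma,\om)$ be the solution $f$ of $Vf'=v-f$ with $f(0)=w$. Locally uniformly in $(\sigma,\om)$, we have $\tau=\lam^{-1}\log\jp x+O(1)$ and $|f|+\jp x|f'|\les\jp x^{-1/\lam}$. So $\mathcal T$ is a continuous, locally compact map into $\mathcal B$. Its fixed points are the solutions of \eqref{eq:trunc}, and $\mathcal T(0,\cdot)=0$.

Let $\mathcal S$ be the set of admissible solutions $(\sigma,\om)$. It is closed in the set of all solutions. It is also open in that set. This is clear where $\sigma<M$. Where $\sigma\ge M$, Lemma \ref{lem:exit} provides $x_1'<x_1$ such that $v/\om\le\f13$ on $[x_1',\infty)$, and $\om>M/2$ on $[0,x_1']$. The quotient $v/\om$ depends continuously on the solution, uniformly on $(0,\infty)$, because $v/\om\le\kappa e^{(1+\e)\tau}/W=O(x^{-1/\lam})$. So nearby solutions are admissible.

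By Proposition \ref{prop:main}, $\kappa w=v(0+)\le C_0(1+w)$, so $\sigma$ is bounded on $\mathcal S$. If $b$ were bounded too, then $\mathcal S$ would be a compact subset of $[0,\infty)\times\mathcal O$, by Lemma \ref{lem:decay}. A small neighborhood of $\mathcal S$ would contain no other solution in its closure. By homotopy invariance \cite{LS}, the Leray-Schauder degree of $\mathrm{Id}-\mathcal T(\sigma,\cdot)$ on the slices of this neighborhood would not depend on $\sigma$. But it equals $1$ for $\sigma=0$ and $0$ for large $\sigma$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}(a)]
Along this sequence, consider $\om(bx)$, $v(bx)$ and $V(bx)/b$. By Lemma \ref{lem:decay} and Proposition \ref{prop:main}, they are locally uniformly Lipschitz on $\R\setminus\{0\}$. A subsequence converges to functions $\Om,\bar v,V$. The vorticities, and hence their Hilbert transforms, also converge in $L^{2\lam}(\R)$. The jump $2/b$ disappears, so $V=\lam x+\int_0^xH\Om$ and $V/x\asymp1$. By \eqref{eq:tau}, $\Theta=V\bar v/\e$ satisfies $\Theta'=\bar v$, and \eqref{eq:profile} holds.

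The bounds on $\Om$ and $\bar v$ come from Lemma \ref{lem:decay}, and $H\Om$ is bounded by Proposition \ref{prop:main}. On each dyadic interval, rescaled to unit size, \eqref{eq:profile} is a regular system of ODEs. Alternating it with the local H\"older estimates for $H$ gives smoothness away from $0$ and the derivative bounds.
\end{proof}

\subsection{Regularity at the stagnation point}
For noninteger $\beta>0$, let $\mathcal E^\beta$ be the class of functions that near $0$ equal a polynomial plus a remainder $r$, with $D^jr=O(|x|^\beta)$ for all $j\ge0$. Such functions are $C^n$ near $0$ for $n<\beta$.

\begin{proof}[Proof of Theorem \ref{thm2}(b)]
Let $X=V'-\e=2+H\Om$. Fix a small irrational $\alpha\in(0,\min(\f12,\f1\e))$. Passing to the limit in \eqref{eq:E} and interpolating with (a), we find $D^jX=O(|x|^\alpha)$ for all $j$.

The equations $V\bar v'=-X\bar v$ and $V\Om'+\Om=\bar v$ now show that on each side of $0$, the bounded functions $\bar v$ and $\Om$ tend to a common limit at the rate $|x|^\alpha$. The two limits agree, since a jump of $\Om$ would make $H\Om$ unbounded. Their value $w_0$ is $M+O(\sqrt M\log M)$ by \eqref{eq:core}. Thus $\Om,\bar v,X\in\mathcal E^\alpha$ and $X(0)=0$.

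Suppose that $\Om,\bar v,X\in\mathcal E^\beta$, where $\beta\in\alpha\mathbb N$ and $\beta+\alpha<\nu/\e$. Then $Y=V/x-\e=x^{-1}\int_0^xX$ belongs to $\mathcal E^\beta$, and \eqref{eq:profile} gives
\[
\begin{gathered}
\bar v=(\e D+1)\Om+YD\Om,\\
(\e^2D^2+\e D)\Om+w_0X=\mathcal N:=-\e D(YD\Om)-YD\bar v-(\bar v-w_0)X .
\end{gathered}
\]
Each product in $\mathcal N$ has two factors in $\mathcal E^\beta$ that vanish at $0$. So $\mathcal N\in\mathcal E^{\beta+\alpha}$. By (a), $\mathcal N-2w_0=O(\jp x^{-1/\lam})$. Since $H$ commutes with $D$ and $H(X-2)=-\Om$, Lemma \ref{lem:expand} gives
\[
(\e^2D^2+\e D-iw_0)(\Om+iX)=\mathcal N+iH(\mathcal N-2w_0)\in\mathcal E^{\beta+\alpha}.
\]

The operator on the left is $(\e D-\mu_+)(\e D-\mu_-)$, with $\Re\mu_+=\nu$ and $\Re\mu_-=-1-\nu$. It is invertible on polynomials, because $\mu_\pm\notin\R$. For the remainder, integrate the first factor from a fixed point on each side of $0$, and the second factor from $0$. This produces a particular solution in $\mathcal E^{\beta+\alpha}$.

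On each side of $0$, the bounded function $\Om+iX$ differs from this solution by a multiple of $|x|^{\mu_+/\e}$, which is an allowed remainder. So $\Om$ and $X$, and then $\bar v$, belong to $\mathcal E^{\beta+\alpha}$. Induction, with $\alpha<\nu/\e-n$, completes the proof.
\end{proof}

\section{Convergence to the profile and finite time blowup}\label{sec:dyn}

Fix $k$ and a profile as in Theorem \ref{thm2}(c). For $f=(f_1,f_2)$ put $u[f]=\int_0^xHf_1$. Then $(\Om,\bar v)+f$ solves \eqref{eq:dyn} exactly when
\begin{equation}\label{eq:pert}
\mathcal P_{u[f]}f=(0,-f_2Hf_1),
\end{equation}
where, for a given velocity $u$,
\[
\mathcal P_uf=\pa_sf+(V+u)\pa_xf+\big(f_1-f_2,\ Xf_2+\bar vHf_1\big)+u[f]\,(\Om',\bar v').
\]
We consider velocities with $u(s,0)=0$ and $\sup_s\|u_x\|_k\le\eta$, where $\eta$ is small. Define
\[
\mathcal Y^j=L^2(e^{2\delta s}ds;\mathcal X^j),\qquad\mathcal Z^j=\mathcal Y^j\cap e^{-\delta s}L^\infty(ds;\mathcal X^j).
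\]
We call a family of linear operators $Q_u$ \emph{regular} if it is uniformly bounded from $\mathcal Y^j$ to $\mathcal Z^j$ for $j=k-1,k$, and if for $j=k$
\begin{equation}\label{eq:lip}
\|Q_u-Q_{\tilde u}\|_{\mathcal Y^j\to\mathcal Z^{j-1}}\les\sup_s\|u_x-\tilde u_x\|_{k-1}.
\end{equation}
Let $\chi_r=\chi(\cdot/r)$, where $\chi$ is smooth, equals $1$ on $[-1,1]$ and vanishes outside $[-2,2]$.

\subsection{A local system}
Replacing $H$ by $-i$ leads to the following operator on $\mathbb C^2$-valued functions:
\[
\mathcal L_u=\pa_s+(V+u)\pa_x+\mathsf A(x),\qquad\mathsf A=\begin{pmatrix}1&-1\\-i\bar v&X\end{pmatrix}.
\]

\begin{lem}\label{lem:local}
On $s\in\R$, the operator $\mathcal L_u$ has a right inverse $E_u$ that is regular for every $|\delta|\le\f14$ and also satisfies \eqref{eq:lip} for $j=k-1$. The operator $E_0$ commutes with translations in $s$.
\end{lem}

\begin{proof}
To solve $\mathcal L_uF=S$, we first solve, for a small $r>0$,
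\[
\pa_sF_c+\big(\e x+\chi_{2r}(V+u-\e x)\big)\pa_xF_c+\big(\mathsf A(0)+\chi_{2r}(\mathsf A-\mathsf A(0))\big)F_c=\chi_{2r}S .
\]
Use the variable $x/r$, and take first $r$ and then $\eta$ small. The velocity gradient and the matrix are then as close to $\e$ and $\mathsf A(0)$ in $H^k$ as we wish. For $j\le k$, the transport flow grows in $H^j$ at most like $e^{(\e k+1)|s|}$ in either time direction.

The eigenvalues of $-\mathsf A(0)$ are $\mu_\pm$, and $\pm\Re\mu_\pm\ge\e k+3$. We integrate the $\mu_-$ component forward from $s=-\infty$ and the $\mu_+$ component backward from $s=+\infty$. The Duhamel kernels decay like $e^{-2|s|}$. The small matrix term is then included by a Neumann series.

Next put $F=\chi_rF_c+F_o$, where $F_o$ is the forward solution of
\[
\mathcal L_uF_o=(1-\chi_r)S-(V+u)\chi_r'F_c .
\]
The flow is outgoing, so $F_o$ vanishes on $[-r,r]$. In the variable $y=\operatorname{arcsinh}x$, consider the energy
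\[
\sum_{i\le j}\int|\pa_y^iF_o|^2e^{2a|y|}\psi(|y|)\,dy\asymp\|F_o\|_j^2,
\]
where $\psi$ is positive, nonincreasing and eventually constant.

As $|y|\to\infty$, the velocity $V/\jp x$ tends to $\lam\sgn y$, the matrix $\mathsf A$ tends to $\left(\begin{smallmatrix}1&-1\\0&2\end{smallmatrix}\right)$, and their derivatives tend to $0$. The damping rate there is at least $(3-\sqrt2)/2-a\lam-o(1)$, which exceeds $0.28$ for large $|y|$. On the remaining compact part of $\{|x|\ge r\}$, the outward velocity is bounded below. We get the same rate there by taking $-\psi'/\psi$ large. For small $\eta$, it follows that
\begin{equation}\label{eq:outer}
\|F(s)\|_j\les e^{-0.27(s-s')}\|F(s')\|_j\quad(s\ge s')\qquad\text{if }\mathcal L_uF=0\text{ and }F(s')=0\text{ on }[-r,r].
\end{equation}
This defines $E_u$ and proves its bounds. The difference of the solutions for $u$ and $\tilde u$ solves the same problems, with additional sources of the form $(u-\tilde u)\pa_xF$. This gives \eqref{eq:lip}.
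\end{proof}

\subsection{The linearized equations}

\begin{lem}\label{lem:inverse}
There is $\delta\in(0,\f14)$ such that, for small $\eta$, the operator $\mathcal P_u$ has a regular right inverse $Q_u$.
\end{lem}

\begin{proof}
Let $Jf=f+iHf$ and $\Pi F=\f12(\Re F-H\Im F)$. Then $\Pi J=\mathrm{Id}$ and $\Pi(-iF)=H\Pi F$. For a real operator $T$ we have $T\Pi F-\Pi TF=\f12[H,T]\Im F$. It follows that
\[
\mathcal P_u\Pi=\Pi\mathcal L_u+\mathcal K+\mathcal K_u,\qquad\mathcal K_uF=\tfrac12[H,u\pa_x]\Im F .
\]
Here $\mathcal K$ does not depend on $s$ or $u$. It is a sum of the operators in Lemma \ref{lem:comm}(b), composed with $H$, $\Re$ and $\Im$. So for $j=k-1,k$ it is compact on $\mathcal X^j$ and bounded from $\mathcal X^{j-1}$ to $\mathcal X^j$. By Lemma \ref{lem:comm}(c), $\mathcal K_u=O(\eta)$ on $\mathcal X^j$. We have
\[
B_u:=\mathcal P_u\Pi E_uJ=\mathrm{Id}+(\mathcal K+\mathcal K_u)E_uJ .
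\]

Regard all these maps as real-linear, and complexify them. By Lemma \ref{lem:local}, the Laplace transform in $s$ turns $E_0$ into a bounded holomorphic family $E(z)$ of operators on $\mathcal X^j$, for $|\Re z|<\f14$. The identity
\[
zE(z)=\mathrm{Id}-(V\pa_x+\mathsf A)E(z)
\]
shows that $E(z)=O(|z|^{-1})$ from $\mathcal X^j$ to $\mathcal X^{j-1}$. Thus $\mathcal KE(z)J$ is compact on $\mathcal X^j$ and has norm $O(|z|^{-1})$.

By the analytic Fredholm theorem \cite[Theorem VI.14]{RS}, $\mathrm{Id}+\mathcal KE(z)J$ is invertible outside a discrete set. Choose $\delta\in(0,\f14)$ so that the line $\Re z=-\delta$ avoids this set for both values of $j$. By Plancherel's theorem, $B_0$ is invertible on $\mathcal Y^j$. Finally,
\[
B_u-B_0=\mathcal K(E_u-E_0)J+\mathcal K_uE_uJ=O(\eta)\quad\text{on }\mathcal Y^j,
\]
because $\mathcal K$ recovers the derivative lost in \eqref{eq:lip}. We take $Q_u=\Pi E_uJB_u^{-1}$. Estimate \eqref{eq:lip} for $Q_u$ follows from Lemma \ref{lem:local}, Lemma \ref{lem:comm}(c) and the identity $B_u^{-1}-B_{\tilde u}^{-1}=B_u^{-1}(B_{\tilde u}-B_u)B_{\tilde u}^{-1}$.
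\end{proof}

\subsection{The nonlinear equations}

\begin{proof}[Proof of Theorem \ref{thm2}(c)]
We work on $s\ge0$, and extend sources and velocities by zero when applying $Q_u$. For $g$ vanishing on $[-R,R]$, let $T_ug$ be the solution of
\[
\pa_sf+(V+u)\pa_xf+(f_1-f_2,\ Xf_2)=0,\qquad f(0)=g .
\]
It vanishes on $[-R,R]$ for all $s$. The proof of \eqref{eq:outer} bounds $T_u:\mathcal X^j\to\mathcal Z^j$ uniformly in $R\ge1$, with a difference estimate as in \eqref{eq:lip}. For $f=T_ug$,
\[
\mathcal P_uf=\big(0,\ H(\bar vf_1)-[H,\bar v]f_1\big)+u[f]\,(\Om',\bar v').
\]
The function $\bar v$ decays. A compact operator on $\mathcal X^j$, restricted to functions vanishing on $[-R,R]$, has norm $o(1)$ as $R\to\infty$. Hence $\|\mathcal P_uT_ug\|_{\mathcal Y^j}=o(1)\|g\|_j$. Set
\[
Q_u'S=Q_uS-T_u\big((1-\chi_R)(Q_uS)(0)\big).
\]
Then $\mathcal P_uQ_u'=\mathrm{Id}+o(1)$ on $\mathcal Y^j$. We fix $R$ large. The operator $Q_u''=Q_u'(\mathcal P_uQ_u')^{-1}$ is a regular right inverse of $\mathcal P_u$, and $(Q_u''S)(0)$ is supported in $[-2R,2R]$.

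Consider the map
\[
f\longmapsto T_ug+Q_u''\big((0,-f_2Hf_1)-\mathcal P_uT_ug\big),\qquad u=u[f].
\]
For small $\|g\|_k$, it preserves a ball of radius $C\|g\|_k$ in $\mathcal Z^k$. This ball is complete for the $\mathcal Z^{k-1}$ norm. By \eqref{eq:lip}, the map is Lipschitz in that norm with constant $O(\|g\|_k)$. Its fixed point solves \eqref{eq:pert}, has the stated initial values and decay, and depends continuously on $g$ in $\mathcal Z^{k-1}$.
\end{proof}

\subsection{Compactly supported data}\label{sec:data}
Take $k=N+2$, and choose $M$ so large that Theorem \ref{thm2}(c) applies. Fix $\zeta\in C_c^\infty((2,3))$ with $\int\zeta=1$. For $\mathbf c\in\R^2$ and large $L$, let
\[
g=-(1-\chi_L)(\Om,\bar v)+L^{-1/\lam}\zeta(x/L)\,\mathbf c .
\]
Then $\|g\|_k\les(1+|\mathbf c|)L^{a-1/\lam}$. The resulting data $(\om_0,v_0)=(\Om,\bar v)+f(0)$ are compactly supported and belong to $C^N$.

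Whenever $\|g\|_k\le\eta_0$, we have $\big|\mathbf c-L^{1/\lam-1}\int(\om_0,v_0)\big|\le C_3$, with $C_3$ independent of $\mathbf c$ and $L$. For large $L$, Brouwer's theorem on the disc $|\mathbf c|\le C_3$ therefore gives $\mathbf c$ with $\int\om_0=\int v_0=0$. Then $\theta_0=\int_{-\infty}^xv_0$ is compactly supported, and $u_0=O(\jp x^{-1})$ belongs to $L^2$.

The solution $(\tilde\om,\tilde v)=(\Om,\bar v)+f$ of \eqref{eq:dyn} is compactly supported for each $s$. Define $x_*$ by $x_*(0)=0$ and
\[
x_*'(t)=\f1{\pi(1-t)}\int\tilde\om\big(y/(1-t)^\lam,s\big)\log|y|\,dy .
\]
Then \eqref{eq:rescale} defines a solution of \eqref{eq:HL} on $[0,1)$, and $x_*$ is one of its particle trajectories. Since $\|f\|_{C^N}\les\|f\|_k\les(1-t)^\delta$, the first assertion of Theorem \ref{thm1} follows.

\section{H\"older regularity of the blowup solution}\label{sec:hol}

As in \cite[Section 6]{CHH}, we compare $\tilde v$ with the profile along characteristics. With $u=u[f]$, equation \eqref{eq:dyn} gives
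\[
\big(\pa_s+(V+u)\pa_x\big)\f{\tilde v}{\bar v}=-\Big(u_x+\f ux\,\f{D\bar v}{\bar v}\Big)\f{\tilde v}{\bar v}.
\]
By Theorem \ref{thm2}, the coefficient on the right is $O(e^{-\delta s})$. Hence $|\tilde v|\les\jp x^{-2/\lam}=\jp x^{\gamma-1}$ uniformly in $s$. So the $C^\beta$ seminorm of $\int_0^x\tilde v$ is bounded above for $\gamma\le\beta\le1$. It is also bounded below, because $\tilde v\ge\bar v/2$ on $[0,1]$ when $L$ is large.

By \eqref{eq:rescale}, the $C^\beta$ seminorm of $\theta(t)$ is therefore comparable to $(1-t)^{\lam-2-\lam\beta}=(1-t)^{-\lam(\beta-\gamma)}$. Since $\|\theta\|_{L^\infty}$ is conserved, the proof of Theorem \ref{thm1} is complete.\qed

\section{Concluding remarks}\label{sec:end}

No finite amount of smoothness of the data selects the blowup exponent of the HL model. Nor does it guarantee any fixed H\"older exponent for $\theta$ up to the blowup time.

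We have not settled the case $N=\infty$. Our profiles may contain the term $|x|^{\mu_+/\e}$, and we do not know when its coefficient vanishes. One could try to reach $C^\infty$ data by letting $M$ increase slowly in time, but this requires estimates in Section \ref{sec:dyn} that are uniform in $M$. It would also be interesting to know whether large vorticity at a boundary stagnation point has the same effect for the Boussinesq equations.

\appendix
\section{Properties of the Hilbert transform}

\begin{lem}\label{lem:mean}
For semicircles centered at $x_0$,
\[
\hat f(r)=\int_\R f(x_0+rs)\,\mathsf k(s)\,ds,\qquad\mathsf k(s)=\f1{\pi^2s}\log\Big|\f{1+s}{1-s}\Big| .
\]
If $f+ig$ is holomorphic in the upper half-plane and is the Poisson integral of its boundary values, then for almost every $r$
\begin{equation}\label{eq:CR}
\pi r\hat f'(r)=g(x_0-r)-g(x_0+r),\qquad\pi r\hat g'(r)=f(x_0+r)-f(x_0-r).
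\end{equation}
\end{lem}

\begin{proof}
Integrate the Poisson kernel, and the Cauchy-Riemann equations in polar coordinates, over the semicircle.
\end{proof}

The kernel $\mathsf k$ has mass one, belongs to $L^2$, is bounded below on $[-1,1]$, and is $O(s^{-2})$ at infinity. So by the John-Nirenberg inequality, $\int|f(x_0+rs)-f_I|^n\,\mathsf k(s)\,ds\les\|f\|_{BMO}^n$ for $I=[x_0-r,x_0+r]$ and $n=1,2$.

\begin{lem}\label{lem:expand}
If $f\in\mathcal E^\beta$ with $\beta\notin\mathbb N$, and $f/\jp x\in L^1(\R)$, then $Hf\in\mathcal E^\beta$.
\end{lem}

\begin{proof}
A cutoff polynomial, or a function vanishing near $0$, has a Hilbert transform that is smooth near $0$. So assume that $f$ is compactly supported and that $D^jf=O(|x|^\beta)$ for all $j$. Let $n$ be the integer with $n-1<\beta<n$. Then
\[
Hf(x)=-\f1\pi\sum_{i<n}x^i\int\f{f(y)}{y^{i+1}}\,dy+x^nH(y^{-n}f)(x).
\]
The function $y^{-n}f$ and all its $D$-derivatives are $O(|y|^{\beta-n})$, with $-1<\beta-n<0$. Splitting the integral at $|y-x|=|x|/2$, and using $HD=DH$, gives the same bounds for its Hilbert transform.
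\end{proof}

\begin{lem}\label{lem:comm}
Let the profile be as in Section \ref{sec:dyn}, and let $1\le j\le k$.

(a) The space $\mathcal X^j$ is an algebra contained in $L^\infty$, and $H$ is bounded on it. If $u(0)=0$, then $\|u/\jp x\|_{j+1}\les\|u_x\|_j$.

(b) The operators $[H,V\pa_x]$, $[H,X]$, $[H,\bar v]$ and $f\mapsto(\Om',\bar v')\int_0^xHf$ are bounded from $\mathcal X^{j-1}$ to $\jp x^{-a}\mathcal X^j$. In particular they are compact on $\mathcal X^j$.

(c) If $u(0)=0$, then $\|[H,u\pa_x]f\|_j\les\|u_x\|_j\|f\|_j$.
\end{lem}

\begin{proof}
(a) The first claim is Sobolev's inequality on dyadic intervals. The weight $\jp x^{2a-1}$ belongs to $A_2$, and $H$ commutes with $\pa_x^i$ and $x^i\pa_x^i$. This proves the second claim. The last one is Hardy's inequality, as $a<1$. The last two claims also hold for $j=0$.

(b) The last operator is covered by (a) and Theorem \ref{thm2}(a). Up to constant factors, the kernels of $[H,b]$ and $[H,u\pa_x]$ are
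\begin{equation}\label{eq:kernels}
\f{b(x)-b(y)}{x-y}\qquad\text{and}\qquad\pa_y\f{u(x)-u(y)}{x-y}.
\end{equation}
We may take $b=X-2$ or $b=\bar v$, and $u=V-\lam x$. By Theorem \ref{thm2}(a) and (b), these kernels and their derivatives $\jp x^i\pa_x^i$, $i\le k$, are bounded by
\[
C(\jp x+\jp y)^{-1}\min(\jp x,\jp y)^{-1/\lam}.
\]
Sum over dyadic intervals in $y$, using $0<a<1-1/\lam$. The image of $f$ and its derivatives $\jp x^i\pa_x^i$ are then $O(\jp x^{-a-1/\lam}\|f\|_0)$. This suffices, since $a<1/\lam$.

(c) Decompose the input and the output into pieces on which $\jp x$ is dyadic. For pieces of comparable scales, rescale to unit size and cut off $u$. The Fourier symbol of $[H,u\pa_x]$ vanishes unless the input and output frequencies have opposite signs. In that case both are bounded by the frequency of $u$. Hence
\[
\|[H,u\pa_x]f\|_{H^j}\les\|u_x\|_{H^j}\|f\|_{H^1}.
\]
For separated scales, the second kernel in \eqref{eq:kernels} has rescaled $H^j$ norm in $x$ at most $C\|u_x\|_j(\jp x+\jp y)^{-1}$, by (a). Since $0<a<1$, Schur's test sums these contributions.
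\end{proof}

\end{document}
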